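\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{re}[thry]{Remark}
\newtheorem{co}[thry]{Corollary}
\newtheorem{dt}[thry]{Definition}
\newtheorem{lm}[thry]{Lemma}

\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\K{{\mathbb K}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\kk{{\mathfrak k}}
\def\hol{{\mathfrak{hol}}}
\def\Met{{\mathcal M}et}
\def\M{{\mathcal M}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\n{{\mathbf n}}
\def\cc{{\mathbf c}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\im{{\rm im}}
\def\pf{\noindent{\bf Proof: }}
\def\qed{\hfill\vrule height6pt width6pt depth0pt \bigskip}

\begin{document}

\title{Holonomy, generic metrics, and regularity of instantons at the reductions for arbitrary structure groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
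\maketitle

\begin{abstract}
In the first part of the paper we prove a transversality theorem for the ASD equation with respect to variations of the metric. It holds for every structure group, compact or not: outside a set of metrics of infinite codimension, the linearization of the parameterized equation is onto in all directions belonging to the holonomy algebra. In particular the generic metrics theorem of Freed and Uhlenbeck holds, for every compact group, at the instantons with full holonomy.

In the second part we turn to the reductions. For a generic metric, the instantons with a given compact holonomy group form a manifold of the expected dimension, and the loci where the non-flat summands of the normal obstruction space have prescribed dimensions are submanifolds of the expected codimension. The same holds in generic families of metrics. For the groups $U(1)$ and $O(2)$ this gives back Teleman's generic regularity theorems for reductions of rank 2 bundles on definite 4-manifolds. We deduce analogues in higher rank, and we show that for a generic metric on a simply connected 4-manifold all irreducible $SU(3)$- and $PU(3)$-instantons are regular.
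\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The aim of this article is to find out how regular the instanton moduli spaces of a closed, connected, oriented 4-manifold $M$ can be made by choosing the Riemannian metric, without perturbing the equation.

For bundles of rank 2 this is well understood. Irreducible instantons are treated by the generic metrics theorem of Freed and Uhlenbeck \cite{FU}, \cite{DK}. When $b_+(M)=0$ the reductions cannot be avoided. For this case Teleman \cite[section 3.3]{Te}, refining results of \cite{FU}, proved the following: if $c_1(E)\notin 2H^2(M,\Z)+{\rm Tors}$, then all reductions in the Uhlenbeck compactification are regular for a connected, dense, open set of metrics. He deduced this from an estimate for the codimension of the set of bad metrics, and he proved a similar estimate for twisted reductions. These results concern the holonomy groups $U(1)$ and $O(2)$.

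The proofs use pointwise linear algebra which is available only for very small Lie algebras. For $SU(N)$ with $N>2$, Kronheimer \cite[section 3]{K} points out that no generic metrics theorem is known even at the irreducible solutions, and he uses holonomy perturbations instead. We know of no later result of this kind. Holonomy perturbations have also been used at the reductions of $SO(3)$-bundles \cite{ME}. In higher rank the reductions present a further difficulty: they are in general non-abelian, and they move in moduli spaces of large dimension.

We will treat all compact holonomy groups, on all closed oriented 4-manifolds. To state the result, let $H$ be a compact Lie group and $Q$ a principal $H$-bundle. Let $\M_g(Q)$ be the moduli space of $g$-instantons on $Q$ whose holonomy group is $H$, and let $d(Q)$ be its expected dimension. If $H\subset G$, such an instanton $A$ is a reduction of a $G$-instanton, whose obstruction space is the sum of $\H^2_A(\h)$ and of the spaces $\H^2_A(V)$ associated with the irreducible summands $V$ of $\g/\h$. A summand on which $\h$ acts trivially gives a flat bundle, and the dimension of its cohomology does not depend on the metric. Let $V_1,\dots,V_s$ be the other isomorphism types. Put $\K_i=\End_H(V_i)$, and let $n_i=\dim_{\K_i}\H^1_A(V_i)-\dim_{\K_i}\H^2_A(V_i)$, which is a topological invariant. Our main result, Theorem \ref{main}, says:

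\medskip
{\it For a generic metric $g$, the space $\H^2_A(\h)$ vanishes at every point of $\M_g(Q)$, and the conditions $\dim_{\K_i}\H^2_A(V_i)=c_i$ define a submanifold of $\M_g(Q)$ of dimension
$$\delta=d(Q)-\sum_i\dim_\R(\K_i)\,c_i(c_i+n_i)\ .$$
The same holds in generic families of metrics. If $\delta<0$, the metrics for which this locus is non-empty form a set of codimension at least $-\delta$.}
\medskip

For $H=U(1)$ and $H=O(2)$ the last assertion yields the codimension estimates of \cite{Te}. The proof has three steps, which occupy the first three sections.

\medskip\noindent
1. Call an instanton {\it persistent} if it can be deformed along a finite codimensional family of metrics. For general reasons, outside a set of metrics of infinite codimension all instantons are persistent.

\medskip\noindent
2. An element $\phi$ of the cokernel of the parameterized equation annihilates the curvature $F_A$. We show that at a persistent instanton it annihilates all covariant derivatives of $F_A$, hence the holonomy algebra. If $\nabla^nF_A$ is the first derivative which is not annihilated, we evaluate the derivative of order $n+1$ of the Kuranishi map on rapidly oscillating variations of the metric. The leading term is a rational function of the frequencies, and $\phi(\nabla^nF_A)$ is detected by its poles on the complex null cone.

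\medskip\noindent
3. An instanton together with a basis of $\H^1_A(V)$ is an instanton for a non-compact group $H\ltimes V^k$, and its holonomy algebra is the whole Lie algebra. Applied to this group, the first two steps give exactly the transversality needed at the reductions.

\medskip
Several ideas come from elsewhere. Proving a Petri type condition outside a set of infinite codimension, and using it to stratify a moduli space by the cokernels of twisted operators, is Wendl's strategy for multiply covered holomorphic curves \cite{W}. It was put in a general form by Doan and Walpuski \cite{DW}. We do not use their criteria. The second step was suggested by the principle that iterated interactions of waves see parallel transport along broken light rays. This principle occurs in inverse problems \cite{CLOP} and in the relation between correlation functions and Wilson loops \cite{AEKMS}.

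Section 4 contains the applications. On a simply connected manifold the main theorem applies to every instanton with compact structure group, and for $SU(3)$ and $PU(3)$ it gives the Freed--Uhlenbeck theorem in its usual form. On definite manifolds we obtain a codimension estimate in every rank, and an analogue of Teleman's connected set of good metrics for rank 3 bundles of low energy. The Appendix contains three general lemmas.

We do not decide when the loci with $\delta\geq0$ are non-empty. In particular we do not claim that in rank $N\geq4$ all instantons with finite stabilizer are generically regular.

\section{Persistent instantons}

\subsection{The parameterized equation and its Kuranishi model}\label{kur}

We denote by $\Met$ the space of smooth metrics on $M$, with the ${\mathcal C}^\infty$-topology. We fix $r\geq3$ and use, as auxiliary spaces, the Banach manifolds $\Met^r$ and ${\mathcal C}onf^r$ of metrics and conformal structures of class ${\mathcal C}^r$. Connections are completed in $L^2_{r+1}$.

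\begin{dt}
A subset of $\Met$ has codimension at least $q$ if it is covered by the images of countably many smooth Fredholm maps of index $\leq-q$ from second countable Banach manifolds to $\Met^r$. It has infinite codimension if this holds for every $q$.
\end{dt}

These properties are stable under countable unions, and their consequences for generic smooth metrics are given in Lemma \ref{sard}. Since $\Met^r$ is the product of ${\mathcal C}onf^r$ with the space of volume forms, a Fredholm map to ${\mathcal C}onf^r$ gives one of the same index to $\Met^r$.

In the first two sections $G$ is a Lie group with finitely many components, not necessarily compact, and $P$ is a principal $G$-bundle with adjoint bundle $\g_P$. A {\it solution} is a pair $(g,A)$ such that $A$ is a $g$-ASD connection on $P$. Fix a smooth solution $(g,A)$, and let $\Lambda^\pm$ be the bundles of (anti-)selfdual forms of $g$. The anti-selfdual forms of any other conformal structure are the graph of a bundle map $m:\Lambda^-\to\Lambda^+$. This identifies ${\mathcal C}onf^r$ with an open subset of ${\mathcal C}^r(\Hom(\Lambda^-,\Lambda^+))$, see \cite[section 1.1]{DK}. The ASD equation for $(m,A+a)$ is
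$$\Psi(m,a):=F^+_{A+a}-m(F^-_{A+a})=0\ .$$
Here $\Psi$ is a continuous polynomial map with values in $L^2_r(\Lambda^+\otimes\g_P)$. Its differential at the origin is
$$L_{g,A}(m,a)=d_A^+a-m(F_A)\ .$$
The range of $L_{g,A}$ is closed and has finite codimension. By elliptic regularity its annihilator consists of the smooth forms $\phi\in\Omega^+(\g_P^\vee)$ such that
\begin{equation}\label{coker}
d_A\phi=0\ ,\qquad \phi(F_A)=0\ \hbox{ in }\ \Gamma(\Lambda^+\otimes\Lambda^-)\ .
\end{equation}

Put $d_A^*:=-*d_A*$; this definition needs no invariant inner product on $\g$. The operators $\D:=(d_A^+,d_A^*)$ on $\Omega^1(\g_P)$ and $d_A^*d_A$ on $\Omega^0(\g_P)$ are elliptic. Choose a finite dimensional complement $C^0\subset\Omega^0(\g_P)$ of the range of $d_A^*d_A$. Then choose a finite dimensional space $C\subset\Omega^+(\g_P)\oplus\Omega^0(\g_P)$ which contains $0\oplus C^0$ and a complement of the range of $\D$. The space $K:=\D^{-1}(C)$ is finite dimensional and consists of smooth forms. Using an auxiliary Euclidean structure on $\g_P$, let $\pi_K$ and $\Pi$ be the $L^2$-orthogonal projections onto $K$ and $C^\bot$. Then
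\begin{equation}\label{iso}
(\pi_K,\Pi\D):L^2_{k+1}\longrightarrow K\oplus\Pi L^2_k
\end{equation}
is an isomorphism for every $k\geq0$.

Put $X:={\mathcal C}^r(\Hom(\Lambda^-,\Lambda^+))\oplus K$. By the analytic implicit function theorem \cite[Chapter 4]{BT}, for $z=(m,b)$ in a neighborhood ${\mathcal O}$ of $0\in X$ the system
\begin{equation}\label{alpha}
\Pi\big(\Psi(m,a),d_A^*a\big)=0\ ,\qquad\pi_Ka=b
\end{equation}
has a unique small solution $a=\alpha(z)$, which depends analytically on $z$. The {\it Kuranishi map}
$$\kappa(z):=\Psi(m,\alpha(z))$$
is analytic and takes values in a finite dimensional space.

By the implicit function theorem again, every connection close to $A$ is gauge equivalent to a connection $A+a$ with $a$ small and $d_A^*a\in C^0$. The gauge transformation can be chosen to depend smoothly on the connection, and to be the identity at $A$. If in addition $\Psi(m,a)=0$, then $a=\alpha(m,\pi_Ka)$. Thus every solution close to $(g,A)$ is gauge equivalent to one of the form $(m,A+\alpha(z))$ with $\kappa(z)=0$, and a smooth family of solutions gives a smooth family of zeros of $\kappa$.

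\subsection{Generic persistence}

\begin{dt}
A solution is persistent if it is the value at $0$ of a smooth family of solutions $(g(e),A(e))$, parameterized by a neighborhood of $0$ in a Banach space, such that the map $e\mapsto[g(e)]\in{\mathcal C}onf^r$ has Fredholm differential at $0$.
\end{dt}

This notion is gauge invariant.

\begin{re}\label{perS}
If the smooth solution $(g,A)$ is persistent, then its Kuranishi map vanishes on a finite codimensional submanifold ${\mathcal S}\subset X$ passing through $0$.
\end{re}

Indeed, the family gives a smooth map $e\mapsto z(e)\in\kappa^{-1}(0)$ whose differential at $0$ is Fredholm, and we restrict this map to a complement of the kernel of the differential.

\begin{pr}\label{persist}
The metrics $g\in\Met$ for which there is a smooth, non-persistent solution $(g,A)$ on $P$ form a set of infinite codimension.
\end{pr}
\pf The smooth solutions form a subset of a separable metric space. So they are covered by countably many neighborhoods of the kind described above, and it suffices to consider one of them. Fix $q$. By Lemma \ref{zeros} there are countably many submanifolds of ${\mathcal O}$ of codimension $q$ such that every zero of $\kappa$ outside their union lies on a finite codimensional submanifold contained in $\kappa^{-1}(0)$. Such a zero defines a persistent solution. The projections of the exceptional submanifolds to ${\mathcal C}onf^r$ are Fredholm of index $\dim K-q$, and $q$ is arbitrary.
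\qed

\section{Transversality in the directions of the holonomy algebra}

Let $\hol_A\subset\g_P$ be the bundle of holonomy algebras of a smooth connection $A$. By the Ambrose--Singer theorem \cite[Chapter II]{KN}, its fibre at $x$ is spanned by the parallel transports to $x$ of the values of $F_A$. In this section we prove:

\begin{thry}\label{transv}
If $(g,A)$ is a smooth persistent solution, then the range of $L_{g,A}$ contains $L^2_r(\Lambda^+\otimes\hol_A)$. Consequently, for $g$ outside a subset of $\Met$ of infinite codimension, this holds at every smooth $g$-instanton on $P$.
\end{thry}

The second assertion follows from the first and Proposition \ref{persist}. To prove the first, we fix a smooth solution $(g,A)$ and a form $\phi$ which satisfies (\ref{coker}) and does {\it not} annihilate $\hol_A$. We will show that $(g,A)$ is not persistent.

\subsection{Formal waves}\label{formal}

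In local coordinates write $\nabla_i$ for the covariant derivatives of $A$ on $\g_P$, and $F_{ab}$ for the components of $F_A$. Let $\F_l$ be the sheaf of ${\mathcal C}^\infty$-modules generated by the sections $\nabla_{i_1}\cdots\nabla_{i_k}F_{ab}$ with $k\leq l$, and put $\F_{-1}=0$. These sheaves do not depend on the coordinates, and
\begin{equation}\label{filt}
\nabla_i\F_l\subset\F_{l+1}\ ,\qquad[\F_k,\F_l]\subset\F_{k+l+2}\ .
\end{equation}
The second inclusion follows by induction on $k$ from the identities
$$[F_{ab},Y]=[\nabla_a,\nabla_b]Y\ ,\qquad[\nabla_iZ,Y]=\nabla_i[Z,Y]-[Z,\nabla_iY]\ .$$

By Lemma \ref{ucp}, $\phi$ does not annihilate all the $\F_l$. Let $n$ be the smallest integer with $\phi(\F_n)\ne0$. By (\ref{coker}) we have $n\geq1$. Fix a point $x_0$ at which some $\phi(\nabla_{i_1}\cdots\nabla_{i_n}F_{ab})$ is non-zero, and a coordinate neighborhood $U$ of $x_0$.

Put $\n:=\{1,\dots,n+1\}$. A system $(\xi_j)_{j\in\n}$ of real constant 1-forms on $U$ will be called {\it admissible} if the sums $\xi_I:=\sum_{j\in I}\xi_j$ vanish for $I=\n$ and for no other non-empty $I\subset\n$. Let
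$$\sigma(\xi)b:=\big((\xi\wedge b)^+,-\langle\xi,b\rangle\big)$$
be the symbol of $\D$, so that $\D(e^{it\xi\cdot x}b)=e^{it\xi\cdot x}(it\,\sigma(\xi)b+\D b)$. It is invertible for real $\xi\ne0$.

Take an admissible system and smooth sections $h_1,\dots,h_{n+1}$ of $\Hom(\Lambda^-,\Lambda^+)$ over $U$. For $\emptyset\ne I\subsetneq\n$ and $l\geq0$ define $\g_P$-valued forms on $U$ recursively by
\begin{equation}\label{rec}
\begin{aligned}
B_{I,l}&=\frac12\sum_{I=J\sqcup J'}\ \sum_{p+p'=l-2}[a_{J,p}\wedge a_{J',p'}]\ ,\\
S_{I,l}&=\sum_{j\in I}h_j\big(F^-_{I\setminus\{j\},l}\big)-B^+_{I,l}\ ,\\
a_{I,l}&=\sigma(\xi_I)^{-1}\big((S_{I,l},0)-\D a_{I,l-1}\big)\ ,\\
F_{I,l}&=\xi_I\wedge a_{I,l}+d_Aa_{I,l-1}+B_{I,l}\ .
\end{aligned}
\end{equation}
Here $J$, $J'$ are non-empty, $p,p'\geq0$, $a_{I,-1}=0$, $F_{\emptyset,0}=F_A$, and $F_{\emptyset,l}=0$ for $l>0$. The first two formulae also make sense for $I=\n$.

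These equations have the following origin. Put $\tau:=(it)^{-1}$, let $\epsilon_j$ be commuting variables with $\epsilon_j^2=0$, and write $\epsilon_I=\prod_{j\in I}\epsilon_j$. Substitute
$$m=\sum_j\epsilon_je^{it\xi_j\cdot x}h_j\ ,\qquad a=\sum_{\emptyset\ne I\subsetneq\n}\epsilon_Ie^{it\xi_I\cdot x}\sum_l\tau^{l+1}a_{I,l}$$
in $(\Psi(m,a),d_A^*a)$. Then $F_{I,l}$ is the coefficient of $\epsilon_Ie^{it\xi_I\cdot x}\tau^l$ in $F_{A+a}$, and (\ref{rec}) says that the coefficient of $\epsilon_I$ in $(\Psi,d_A^*a)$ vanishes for $I\ne\n$. The coefficient of $\epsilon_\n$ in $\Psi$ is $-\sum_l\tau^lS_{\n,l}$.

By (\ref{filt}) and induction, all forms in (\ref{rec}) with second index $l$ have coefficients in $\F_l$. Hence $\langle\phi,S_{\n,l}\rangle=0$ for $l<n$. We will study the function
$$\theta:=\langle\phi,S_{\n,n}\rangle\in{\mathcal C}^\infty(U,\R)\ .$$
For $x\in U$ consider the finite dimensional spaces ${\mathcal G}_l:=\F_{l,x}/(\F_{l-1,x}+{\mathfrak m}_x\F_{l,x})$, where ${\mathfrak m}_x$ is the ideal of germs of functions vanishing at $x$. The $\nabla_i$ induce linear maps ${\mathcal G}_l\to{\mathcal G}_{l+1}$, the bracket induces maps ${\mathcal G}_k\otimes{\mathcal G}_l\to{\mathcal G}_{k+l+2}$, and $\phi$ induces a map ${\mathcal G}_n\to\Lambda^+_x$. So $\theta(x)$ can be computed by running (\ref{rec}) in the spaces $\Lambda^*_x\otimes{\mathcal G}_l$, where
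$$\D=\sum_i\sigma(dx^i)\otimes\nabla_i\ ,\qquad d_A=\sum_i(dx^i\wedge\,\cdot\,)\otimes\nabla_i\ .$$
In particular $\theta(x)$ is a multilinear function of the values $h_j(x)$, and a rational function of the $\xi_j$.

\subsection{The leading term}

\begin{pr}\label{lead}
One can choose the admissible system $(\xi_j)$ and the sections $h_j$ such that $\theta(x_0)\ne0$.
\end{pr}
\pf Suppose not. We work in the complexifications of the spaces $\Lambda^*_{x_0}\otimes{\mathcal G}_l$, and extend the inner products bilinearly. The rational function $\theta(x_0)$ then vanishes for all complex $h_j$ and all complex $\xi_j$ with $\xi_\n=0$ at which (\ref{rec}) is defined.

\medskip\noindent
1. {\it The symbol on the null cone.} Put $\hat\sigma(\eta)(\omega,f):=2\iota_\eta\omega-f\eta$. Since $\iota_\eta*(\eta\wedge b)=0$, we have $\hat\sigma(\eta)\sigma(\eta)=\langle\eta,\eta\rangle$, hence also $\sigma(\eta)\hat\sigma(\eta)=\langle\eta,\eta\rangle$. Polarizing, we get
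\begin{equation}\label{cliff}
\hat\sigma(\eta)\sigma(\zeta)\hat\sigma(\eta)=2\langle\zeta,\eta\rangle\hat\sigma(\eta)\qquad\hbox{if }\langle\eta,\eta\rangle=0\ .
\end{equation}
Define $R(\eta):\Lambda^+\to\Lambda^-$ by
$$R(\eta)\omega:=2(\eta\wedge\iota_\eta\omega)^-=\big(\eta\wedge\hat\sigma(\eta)(\omega,f)\big)^-\ .$$
In terms of the half-spin representations, $\Lambda^1=\Sigma^+\otimes\Sigma^-$ and $\Lambda^\pm={\rm Sym}^2\Sigma^\pm$, and the null covectors are the products $u\otimes v$. The map $R$ is quadratic, equivariant and non-zero. Since ${\rm Sym}^2\Lambda^1=\C\oplus(\Lambda^+\otimes\Lambda^-)$, Schur's lemma gives a constant $\gamma\ne0$ with
\begin{equation}\label{rankone}
R(u\otimes v)\omega=\gamma\,\langle u^2,\omega\rangle\,v^2\ .
\end{equation}

\noindent
2. {\it Orders of poles.} For $1\leq k\leq n$ put $I_k:=\{1,\dots,k\}$. The covectors $\xi_{I_k}$ are coordinates on the space $\{\xi_\n=0\}$. Call the sets $I_k$ and $\n\setminus I_k$ {\it special}. If $I$ is any other non-empty proper subset, then
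$$\xi_I=\sum_{k=1}^n\big(1_I(k)-1_I(k+1)\big)\xi_{I_k}$$
involves at least two coordinates. So $\langle\xi_I,\xi_I\rangle$ does not vanish identically on the product of $n$ null cones, which is an irreducible variety. Choose non-zero null covectors $\eta_k=u_k\otimes v_k$ in the Zariski open set where none of these polynomials vanishes. For arbitrary $\rho_1,\dots,\rho_n\in\C^*$ choose $\zeta_k$ with $2\langle\eta_k,\zeta_k\rangle=\rho_k$, and put $\xi_{I_k}=\eta_k+s\zeta_k$. All terms of (\ref{rec}) become rational functions of $s$. At $s=0$ the map $\sigma(\xi_I)^{-1}$ is regular if $I$ is not special, whereas
$$\sigma(\xi_{I_k})^{-1}=-\sigma(\xi_{\n\setminus I_k})^{-1}=\frac{\hat\sigma(\eta_k)}{\rho_ks}+O(1)\ .$$

We claim that $a_{I,l}$ and $F_{I,l}$ have poles of order at most $|I|+l$, and of smaller order if $I\ne\emptyset$ is not special. Indeed, by induction the order of $B_{I,l}$ is at most $|I|+l-2$, and the orders of $S_{I,l}$, $\D a_{I,l-1}$ and $d_Aa_{I,l-1}$ are at most $|I|+l-1$. The claim follows.

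The same argument shows that for $I=I_k$ or $I=\n\setminus I_k$ the coefficient of $s^{-|I|-l}$ in $a_{I,l}$ lies in $\im\,\hat\sigma(\eta_k)\otimes{\mathcal G}_l$. The corresponding coefficient in $F^-_{I,l}$ is obtained from it by applying $\pm(\eta_k\wedge\,\cdot\,)^-$, so it lies in $\im\,R(\eta_k)\otimes{\mathcal G}_l=v_k^2\otimes{\mathcal G}_l$.

\medskip\noindent
3. {\it The top coefficient.} Let $b_{k,l}$ and $f_{k,l}$ be the coefficients of $s^{-k-l}$ in $a_{I_k,l}$ and $F^-_{I_k,l}$. Put $f_{0,l}:=F_{\emptyset,l}$. The set $I_k\setminus\{j\}$ is special or empty only for $j=k$. Therefore
$$\rho_kb_{k,l}=\hat\sigma(\eta_k)\big((h_kf_{k-1,l},0)-\D b_{k,l-1}\big)\ .$$
By (\ref{cliff}) we have $\hat\sigma(\eta_k)\D b_{k,l-1}=2\nabla_{\eta_k}b_{k,l-1}$, where $\nabla_\eta:=\sum_i\langle dx^i,\eta\rangle\nabla_i$. Hence
$$\rho_kf_{k,l}=R(\eta_k)h_kf_{k-1,l}-2\nabla_{\eta_k}f_{k,l-1}\ ,$$
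and by iteration
\begin{equation}\label{chain}
f_{n,n}=(-2)^n\sum_{l_1+\dots+l_n=n}\Big(\prod_k\rho_k^{-1-l_k}\Big)R(\eta_n)h_n\cdots R(\eta_1)h_1\,\nabla_{\eta_n}^{l_n}\cdots\nabla_{\eta_1}^{l_1}F_A\ .
\end{equation}

Now consider the coefficient of $s^{-2n}$ in $S_{\n,n}$. The term $B_{\n,n}$ has order at most $2n-1$. The set $\n\setminus\{j\}$ is special only for $j=n+1$ and $j=1$. {\it If $h_1(v_1^2)=0$}, then $j=1$ does not contribute, and the coefficient is $h_{n+1}f_{n,n}$. Its pairing with $\phi$ vanishes for all $\rho_k$. Taking the coefficient of $\prod_k\rho_k^{-2}$ in (\ref{chain}), we obtain
\begin{equation}\label{vanish}
\big\langle\phi\,,\,h_{n+1}R(\eta_n)h_n\cdots R(\eta_1)h_1\,\nabla_{\eta_n}\cdots\nabla_{\eta_1}F_A\big\rangle=0\quad\hbox{whenever }h_1(v_1^2)=0\ .
\end{equation}

\noindent
4. {\it Conclusion.} Put
$$T(\eta_1,\dots,\eta_n):=\phi(\nabla_{\eta_n}\cdots\nabla_{\eta_1}F_A)\in\Lambda^+\otimes\Lambda^-\ .$$
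This is a multilinear map, which is non-zero by the choice of $x_0$. Let $\omega^\pm\in\Lambda^\pm$ with $\langle\omega^-,v_1^2\rangle=0$. Take $h_1=\langle\omega^-,\cdot\,\rangle\,\omega_1$ with $\langle u_1^2,\omega_1\rangle\ne0$. For $2\leq k\leq n$ take $h_k$ with $\langle u_k^2,h_k(v_{k-1}^2)\rangle\ne0$, and take $h_{n+1}$ with $h_{n+1}(v_n^2)=\omega^+$. By (\ref{rankone}) and (\ref{vanish}) we get $\langle T(\eta_1,\dots,\eta_n),\omega^+\otimes\omega^-\rangle=0$. Thus
$$T(u_1\otimes v_1,\dots,u_n\otimes v_n)\in\Lambda^+\otimes v_1^2\ .$$
By continuity this holds for all non-zero $u_k$, $v_k$. The left hand side is linear in $v_1$, whereas $v^2$, $v'^2$ and $(v+v')^2$ are linearly independent for any basis $(v,v')$ of $\Sigma^-$. So the left hand side vanishes. Since the null covectors span $\Lambda^1$, we get $T=0$, a contradiction.
\qed

\subsection{The derivatives of the Kuranishi map}

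We compare the formal computation with the derivatives at $0\in X$ of the function
$$f(z):=\int_M\langle\phi,\kappa(z)\rangle\,{\rm vol}_g\ .$$
By (\ref{coker}) we have $Df(0)=0$. All derivatives below are taken at $0$ and extended complex multilinearly. Suppose that the $h_j$ have compact support in $U$, and put
$$z_j:=(e^{it\xi_j\cdot x}h_j,0)\in X\otimes\C\ ,\qquad z_I:=(z_j)_{j\in I}\ .$$

\begin{lm}\label{waves}
Let $y=(y_1,\dots,y_k)$, $k\geq0$, be smooth elements of $X$ which do not depend on $t$. Then, as $t\to\infty$,
\begin{enumerate}
\item $D^{|I|+k}f(z_I,y)=O(t^{-\infty})$ for $\emptyset\ne I\subsetneq\n$.
\item $D^{n+1}f(z_\n)=-\tau^n\int_U\theta\,{\rm vol}_g+O(t^{-n-1})$.
\end{enumerate}
\end{lm}
\pf By a {\it wave of frequency $\xi$} we mean a $t$-dependent smooth section on $M$ with an asymptotic expansion $e^{it\xi\cdot x}\sum_{l\geq l_0}\tau^lu_l$, where the $u_l$ are smooth and supported in a fixed compact subset of $U$. This means that, given a Sobolev norm and an integer $N$, the error is $O(t^{-N})$ in this norm for all sufficiently long partial sums. Differential operators with smooth coefficients preserve waves, and frequencies add under products. Integration by parts shows that the pairing of a wave of non-zero frequency with a fixed smooth section is $O(t^{-\infty})$.

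Put $u:=D^{|I|+k}\alpha(z_I,y)$. If $I=\emptyset$, then $u$ does not depend on $t$, and it is smooth by (\ref{alpha}), elliptic regularity and induction. We claim that for $\emptyset\ne I\subsetneq\n$ it is a wave of frequency $\xi_I$, and we argue by induction on $|I|+k$. Differentiating (\ref{alpha}) gives
$$\pi_Ku=0\ ,\qquad\Pi\big(\D u-(S,0)\big)=0\ .$$
Here $S$ is a sum of products whose factors are $F_A$, the first components of the $z_j$ and $y_i$, lower derivatives of $\alpha$, and their images under $d_A$. Each $z_j$ with $j\in I$ enters each product exactly once, so $S$ is a wave of frequency $\xi_I$.

Since $\sigma(\xi_I)$ is invertible, the equation $\D\hat u=(S,0)$ has a unique formal solution $\hat u=e^{it\xi_I\cdot x}\sum\tau^lu_l$. If $u'$ is a long partial sum of $\hat u$, then $\Pi\D(u-u')$ is $O(t^{-N})$ in a prescribed Sobolev norm, and $\pi_K(u-u')=-\pi_Ku'=O(t^{-\infty})$. By (\ref{iso}), $u$ has the expansion $\hat u$. This proves the claim.

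The derivative $D^{|I|+k}\kappa(z_I,y)=d_A^+u-S$ is therefore a wave of non-zero frequency, and the first assertion follows. For $k=0$ the formal solutions are those given by (\ref{rec}). Hence $D^{n+1}\kappa(z_\n)=d_A^+D^{n+1}\alpha(z_\n)-S$, where now $S$ has the expansion $\sum_l\tau^lS_{\n,l}$. The first term pairs to zero with $\phi$, because $d_A\phi=0$. This gives the second assertion.
\qed

It remains to see that this derivative cannot be cancelled by passing to a finite codimensional submanifold. We use the elementary fact that a sum of few products of forms in many variables is singular, which is familiar from the theory of the strength of polynomials \cite{AH}.

\medskip\noindent
{\bf Proof of Theorem \ref{transv}:} Suppose that $(g,A)$ is persistent, and let ${\mathcal S}$ be as in Remark \ref{perS}. Smooth elements are dense in $X$, so $T_0{\mathcal S}$ has a finite dimensional complement $Y$ consisting of smooth elements. Projecting onto ${\mathcal S}$ along $Y$, we get a smooth germ $w:(X,0)\to(Y,0)$ with
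\begin{equation}\label{fw}
f(z+w(z))=0\ .
\end{equation}

Choose $\xi_j$ and $h_j$ as in Proposition \ref{lead}. Let $\psi_1,\dots,\psi_N$ be non-negative, non-zero bump functions with disjoint supports, in a neighborhood of $x_0$ on which $\theta$ has constant sign. For $c\in\C^N$ replace every $h_j$ by $\psi h_j$, where $\psi=\sum c_i\psi_i$. This replaces $\theta$ by $\psi^{n+1}\theta$, and
$$\Theta(c):=\int_U\psi^{n+1}\theta\,{\rm vol}_g=\sum_{i=1}^N\theta_ic_i^{n+1}\qquad\hbox{with all }\theta_i\ne0\ .$$
The only critical point of $\Theta$ is the origin.

Differentiating (\ref{fw}) in the directions $z_1,\dots,z_{n+1}$, which are now linear in $c$, we get
$$\sum_{I\subset\n}\ \sum_{\{J_1,\dots,J_k\}}D^{|I|+k}f\big(z_I,D^{|J_1|}w(z_{J_1}),\dots,D^{|J_k|}w(z_{J_k})\big)=0\ ,$$
where the inner sum runs over the partitions of $\n\setminus I$. In a basis of $Y$, the coordinates of $D^{|J|}w(z_J)$ are homogeneous polynomials of degree $|J|$ in $c$, of size $O(t^{r|J|})$. By Lemma \ref{waves}, the term $I=\n$ is $-\tau^n\Theta(c)+O(t^{-n-1})$, and the terms with $\emptyset\ne I\subsetneq\n$ are $O(t^{-\infty})$. The terms with $I=\emptyset$ vanish unless $k\geq2$, because $Df=0$. It follows that
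$$\Theta=\lim_{t\to\infty}\Theta_t\ ,\qquad\Theta_t=\sum_{i=1}^pP'_{i,t}P''_{i,t}\ ,$$
where $P'_{i,t}$, $P''_{i,t}$ are homogeneous polynomials in $c$ of positive degrees adding up to $n+1$. The number $p$ depends only on $n$ and $\dim Y$. The convergence is pointwise, hence coefficientwise.

Take $N>2p$. For every $t$ the $2p$ polynomials $P'_{i,t}$, $P''_{i,t}$ have a common zero on the unit sphere of $\C^N$, and this is a critical point of $\Theta_t:\C^N\to\C$. By compactness $\Theta$ has a critical point of norm one, a contradiction.
\qed

\section{Generic regularity at the reductions}

\subsection{The jumping loci of the obstruction spaces}

Let $H$ be a compact Lie group, possibly disconnected, and $Q$ a principal $H$-bundle on $M$. A connection on $Q$ will be called {\it full} if its holonomy group is $H$. Equivalently, $Q$ is connected and $\hol_A=\h_Q$; this is an open condition on $A$. The stabilizer of a full connection is the center $Z(H)$, which acts trivially on all connections. We denote by $\M_g(Q)$ the moduli space of full $g$-instantons.

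For an orthogonal representation $V$ of $H$ and an instanton $A$, let $\H^k_A(V)$ be the harmonic spaces of the elliptic complex
$$\Omega^0(V_Q)\stackrel{d_A}{\longrightarrow}\Omega^1(V_Q)\stackrel{d_A^+}{\longrightarrow}\Omega^+(V_Q)\ .$$
Put $\chi:=1-b_1(M)+b_+(M)$. By the index theorem, their real dimensions satisfy $h^1-h^0-h^2=-2p_1(V_Q)-\chi\dim V$. The expected dimension of $\M_g(Q)$ is therefore
$$d(Q):=-2p_1(\h_Q)-\chi\dim H+\dim Z(H)\ .$$

Let $V_1,\dots,V_s$ ($s\geq0$) be pairwise non-isomorphic irreducible real representations of $H$ on which $\h$ acts non-trivially. Then $V_i^{\h}=0$, because this subspace is $H$-invariant. In particular $\H^0_A(V_i)=0$ for full $A$. Put $\K_i:=\End_H(V_i)$, $e_i:=\dim_\R\K_i$, and
$$n_i:=\frac1{e_i}\big(-2p_1((V_i)_Q)-\chi\dim V_i\big)=\dim_{\K_i}\H^1_A(V_i)-\dim_{\K_i}\H^2_A(V_i)\ .$$
For integers $\cc=(c_1,\dots,c_s)$ with $c_i\geq\max(0,-n_i)$ define
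$$\M_g(Q,\cc):=\big\{[A]\in\M_g(Q)\ \big|\ \dim_{\K_i}\H^2_A(V_i)=c_i\hbox{ for all }i\big\}\ ,$$
$$\delta(Q,\cc):=d(Q)-\sum_ie_ic_i(c_i+n_i)\ .$$
Up to isomorphism there are only countably many data $(H,Q,(V_i),\cc)$. Manifolds are allowed to be empty, and a manifold of negative dimension is empty.

\begin{thry}\label{main}
Let $M$ be a closed, connected, oriented 4-manifold.
\begin{enumerate}
\item There is a residual set of metrics $g\in\Met$ for which the following holds for all data simultaneously. Every full $g$-instanton $A$ on $Q$ has $\H^2_A(\h)=0$, so that $\M_g(Q)$ is a smooth manifold of dimension $d(Q)$. The locus $\M_g(Q,\cc)$ is a locally closed submanifold of dimension $\delta(Q,\cc)$.
\item Let $T$ be a compact manifold. For a residual set of smooth families $(g_t)_{t\in T}$, the parameterized loci $\bigcup_t\{t\}\times\M_{g_t}(Q,\cc)$ are smooth manifolds of dimension $\delta(Q,\cc)+\dim T$.
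\item If $\delta(Q,\cc)<0$, the set of metrics $g$ with $\M_g(Q,\cc)\ne\emptyset$ has codimension at least $-\delta(Q,\cc)$.
\end{enumerate}
\end{thry}

If $c\geq1$ and $c+n\geq0$, then $c(c+n)\geq n+1$. So the case $s=1$ gives:

\begin{co}\label{codim}
Let $V$ be an irreducible representation on which $\h$ acts non-trivially, with invariants $e$, $n$ as above. The metrics admitting a full instanton $A$ on $Q$ with $\H^2_A(V)\ne0$ form a set of codimension at least $e(n+1)-d(Q)$.
\end{co}

\subsection{An instanton problem for a semidirect product}

Let $A$ be a full $g$-instanton on $Q$. For every $i$ choose a $\K_i$-basis $(\beta_{ij})_{1\leq j\leq k_i}$ of $\H^1_A(V_i)$. Put
$$W:=\bigoplus_iV_i^{\oplus k_i}\ ,\qquad\beta:=(\beta_{ij})\in\Omega^1(W_Q)\ ,\qquad\tilde H:=H\ltimes W\ ,\qquad\tilde Q:=Q\times_H\tilde H\ .$$
The pair $\tilde A=(A,\beta)$ is a connection on $\tilde Q$ with curvature $(F_A,d_A\beta)$, so it is a $g$-instanton. Its covariant derivative on the adjoint bundle $\h_Q\oplus W_Q$ is
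\begin{equation}\label{tilde}
\tilde\nabla(Z,w)=(\nabla Z,\nabla w-Z\beta)\ ,
\end{equation}
and the linearization of the parameterized equation is
\begin{equation}\label{Ltilde}
L_{g,\tilde A}(m,a,b)=\big(d_A^+a-m(F_A)\,,\ d_A^+b+(a\wedge\beta)^+-m(d_A\beta)\big)\ .
\end{equation}

The next lemma plays the role of \cite[Lemma 4.16]{FU} and of its refinement in the Appendix of \cite{Te}. It needs no information on the vanishing locus of the curvature.

\begin{lm}\label{semi}
One has $\hol_{\tilde A}=\h_Q\oplus W_Q$.
\end{lm}
\pf The projection of $\hol_{\tilde A}$ to $\h_Q$ is parallel and contains the values of $F_A$, so it is all of $\h_Q$. The kernel $\hol_{\tilde A}\cap W_Q$ is an $A$-parallel subbundle of $W_Q$. Since $A$ is full, it is associated with an $H$-invariant subspace $W_0\subset W$.

Suppose that $W_0\ne W$. Then there is a non-zero $H$-map $p:W\to V_i$, for some $i$, which vanishes on $W_0$. The form $p\beta$ is a non-trivial $\K_i$-linear combination of the $\beta_{ij}$, so it is harmonic and non-zero. The image of $\hol_{\tilde A}$ under ${\rm id}\oplus p$ is the graph of a bundle map $\lambda:\h_Q\to(V_i)_Q$. This graph is a bundle of subalgebras, so $\lambda$ is a Lie algebra 1-cocycle on every fibre. Since $V_i^{\h}=0$, the Casimir operator is invertible on $V_i$, hence $H^0(\h,V_i)=H^1(\h,V_i)=0$. Therefore $\lambda(Z)=Z\zeta$ for a unique smooth section $\zeta$ of $(V_i)_Q$.

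The graph is parallel for the connection $(A,p\beta)$. By (\ref{tilde}) this means that $Z(d_A\zeta-p\beta)=0$ for all $Z\in\h_Q$. So $p\beta=d_A\zeta$, which is impossible for a non-zero harmonic form.
\qed

\noindent
{\bf Proof of Theorem \ref{main}:} Let ${\mathcal B}\subset\Met$ be the union of the exceptional sets of Theorem \ref{transv} for the countably many bundles of the form $\tilde Q$. It has infinite codimension. Let $g\notin{\mathcal B}$ and $[A]\in\M_g(Q,\cc)$, with $A$ smooth. By Lemma \ref{semi}, the operator (\ref{Ltilde}) is surjective.

Consider the $\K_i$-linear Fredholm operators
$$\D^i_{m,a}:=\big(d^+_{A+a}-m\circ d^-_{A+a}\,,\ d^*_{A+a}\big)$$
on $(V_i)_Q$-valued 1-forms. The kernel and cokernel of $\D^i_{0,0}$ are $\H^1_A(V_i)$ and $\H^2_A(V_i)$. Write $\D^i_{m,a}$ as a block matrix $(D_{kl})$, in which the index 2 refers to these two spaces and the index 1 to their orthogonal complements. For small $(m,a)$ put
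$$\Gamma_i(m,a):=D_{22}-D_{21}D_{11}^{-1}D_{12}\in\Hom_{\K_i}\big(\H^1_A(V_i),\H^2_A(V_i)\big)\ .$$
Then $\ker\D^i_{m,a}\simeq\ker\Gamma_i(m,a)$. If $\Psi(m,a)=0$, this kernel is isomorphic to the first cohomology of the $V_i$-complex of the solution $(m,A+a)$. So, near $(g,[A])$, the union of the loci $\M_{g'}(Q,\cc)$ is the zero set ${\mathcal Z}$ of the map
$$\Xi:=(\Psi,\Gamma_1,\dots,\Gamma_s)$$
on the slice $\{(m,a)\,|\ d_A^*a=0\}$. The differential of $\Gamma_i$ at the origin is given by
$$D\Gamma_i(m,a)\,\beta_{ij}={\rm pr}_{\H^2_A(V_i)}\big((a\wedge\beta_{ij})^+-m(d_A\beta_{ij})\big)\ .$$

Given $\omega\in L^2_r(\Lambda^+\otimes\h_Q)$ and $\K_i$-linear maps $\ell_i:\H^1_A(V_i)\to\H^2_A(V_i)$, choose $(m,a,b)$ with $L_{g,\tilde A}(m,a,b)=(\omega,(\ell_i\beta_{ij}))$. Then $D\Xi(m,a)=(\omega,\ell_1,\dots,\ell_s)$. Since $\Xi$ vanishes on the gauge orbit of $A$, we may change $a$ by an exact form and assume that $d_A^*a=0$. Hence $\Xi$ is a submersion on the slice. After shrinking, ${\mathcal Z}$ is a Banach manifold and its projection to ${\mathcal C}onf^r$ is Fredholm. The index of this projection is the index of $\partial\Xi/\partial a$ on the slice, which is $\delta(Q,\cc)$.

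Countably many manifolds ${\mathcal Z}$ cover all pairs $(g,[A])$ with $g\in\Met\setminus{\mathcal B}$ and $[A]\in\M_g(Q,\cc)$. This proves the third assertion. By Lemma \ref{sard}, a generic family of smooth metrics avoids ${\mathcal B}$ and is transversal to the projections of all the ${\mathcal Z}$, which proves the second. If $T$ is a point, transversality means that $\partial\Xi/\partial a$ is surjective at all points of ${\mathcal Z}$ over $g$. At such a point $\H^2(\h)=0$, and the restriction of $(\Gamma_1,\dots,\Gamma_s)$ to $\M_g(Q)$ is a submersion. This proves the first assertion.
\qed

\section{Applications}

\subsection{Instantons on simply connected manifolds}

When $M$ is simply connected, Theorem \ref{main} applies to all instantons with compact structure group.

\begin{co}\label{simply}
Let $M$ be simply connected and $G$ compact. The holonomy group $H\subset G$ of any instanton is closed and connected. For a generic metric, the moduli space of instantons on any $G$-bundle $P$ is the union of the images of the smooth manifolds $\M_g(Q)$, where $Q$ runs over the reductions of $P$ to such subgroups. All instantons with holonomy group $G$ are regular.
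\end{co}
\pf Only the closedness needs a proof. Let $H$ be the closure of the holonomy group, which is connected, and let $\kk\subset\h$ be the holonomy algebra. By density $\kk$ is an ideal, and $H$ acts trivially on $\h/\kk$. If $\kk\ne\h$, some non-zero invariant linear form on $\h$ annihilates the curvature. Thus the Chern--Weil map $\Hom(H,U(1))\otimes\R\to H^2(M,\R)$ is not injective. This map is defined over the integers, so there is a non-trivial character whose line bundle has vanishing real Chern class. The curvature of this line bundle is exact and ASD, hence zero. So its holonomy is trivial, which contradicts the density of the holonomy group in $H$.
\qed

In rank 3 the hypothesis on the holonomy can be replaced by irreducibility.

\begin{thry}\label{su3}
Let $M$ be simply connected, and let $G$ be $SU(3)$ or $PU(3)$. For a residual set of metrics, every $G$-instanton $A$ with $\H^0_A(\g)=0$ has $\H^2_A(\g)=0$.
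\end{thry}
\pf Take a metric as in Theorem \ref{main}.1. The holonomy algebra of $A$ has trivial centralizer in $su(3)$. So it is semisimple, and it is either $su(3)$ or the irreducibly embedded $so(3)$. The first case is covered by Corollary \ref{simply}. In the second case $A$ comes from a full instanton on an $SO(3)$-bundle $Q$, and $su(3)=\h\oplus V$, where $V$ is irreducible of dimension 5 with $e=1$. Comparing weights gives $p_1(V_Q)=5p_1(\h_Q)$, so
$$d(Q)=-2p_1(\h_Q)-3\chi\ ,\qquad n=5d(Q)+10\chi\ .$$
We have $\chi\geq1$, and $d(Q)\geq0$ because $\M_g(Q)\ne\emptyset$. Hence $\delta(Q,c)\leq d(Q)-n-1<0$ for $c\geq1$. So $\H^2_A(V)$ vanishes, and so does $\H^2_A(\h)$.
\qed

\subsection{Reductions on manifolds with $b_+=0$}

Suppose that $b_+(M)=0$, and write $b_1=b_1(M)$. Let $E$ be a Hermitian bundle of rank $N$. An instanton on $E$ is a projectively ASD unitary connection which induces a fixed connection on $\det E$. Put
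$$k(E):=c_2(E)-\frac{N-1}{2N}c_1(E)^2\ ,\qquad\nu(E):=\min\big\{-x^2\ \big|\ x\in c_1(E)+NH^2(M,\Z)\big\}\ .$$
The condition $\nu(E)>0$ means that $c_1(E)\notin NH^2(M,\Z)+{\rm Tors}$.

\begin{pr}\label{levi}
Let $E=E_1\oplus E_2$ be a topological decomposition with ranks $N_1$, $N_2$, and put $\mu:=c_1(E_1)/N_1-c_1(E_2)/N_2$. Consider the reductions of this type whose holonomy group in $PU(N)$ is $H=P(U(N_1)\times U(N_2))$. The metrics for which one of them has $\H^2_A(\Hom(E_2,E_1))\ne0$ form a set of codimension at least
$$b_1-2N_1N_2\,\mu^2-4(N_1-N_2)\big(k(E_1)-k(E_2)\big)+(N_1-N_2)^2(1-b_1)\ .$$
If $N_1=N_2$, the codimension is at least $b_1+2$, whatever the instanton numbers are.
\end{pr}
\pf We apply Corollary \ref{codim} to $V=\Hom(\C^{N_2},\C^{N_1})$. Here $e=2$ and
\begin{align*}
d(Q)&=4N_1k(E_1)+4N_2k(E_2)-(N_1^2+N_2^2-1)\chi+1\ ,\\
n&=2N_2k(E_1)+2N_1k(E_2)-N_1N_2\,\mu^2-N_1N_2\,\chi\ ,
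\end{align*}
with $\chi=1-b_1$. This gives the formula. If $N_1=N_2$, it reduces to $b_1-2(c_1(E_1)-c_1(E_2))^2$. The class $c_1(E_1)-c_1(E_2)$ is not torsion when a reduction with holonomy $H$ exists, since otherwise $\det\Hom(E_2,E_1)$ would be flat.
\qed

A reducible instanton $A$ will be called {\it normally regular} if $\H^2_A(\Hom(E_2,E_1))=0$ for every $A$-parallel orthogonal splitting $E=E_1\oplus E_2$. In rank 2 this is the same as regularity. In higher rank the obstruction spaces of the summands are left out, because they need not vanish along a generic path of metrics. Let $\Met_{\rm good}(E)$ be the set of metrics for which all reductions are normally regular, on all rank $N$ bundles $E'$ with $\det E'=\det E$ and $c_2(E')\leq c_2(E)$. These include the reductions in the Uhlenbeck compactification.

\begin{lm}\label{open}
The set $\Met_{\rm good}(E)$ is open in $\Met$.
\end{lm}
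\pf Let $g_j\to g$ be a sequence of metrics which are not good. Only finitely many of the bundles $E'$ carry instantons. So we may assume that there are $g_j$-instantons $A_j$ on a fixed $E'$, parallel orthogonal projections $p_j$, and $g_j$-selfdual $\End(E')$-valued forms $\phi_j$ with
$$d_{A_j}\phi_j=0\ ,\qquad\phi_j=p_j\phi_j(1-p_j)\ ,\qquad\|\phi_j\|_{L^2}=1\ .$$
The Weitzenb\"ock formula on selfdual forms involves only the selfdual part of the curvature of $\End(E')$, which vanishes. Hence $\Delta|\phi_j|\leq C|\phi_j|$ weakly, with $C$ independent of $j$, and the $\phi_j$ are uniformly bounded.

By Uhlenbeck's theorems \cite[section 4.4]{DK}, a subsequence of $(A_j)$ converges, modulo gauge and away from a finite set, to a $g$-instanton on a bundle $E''$ with the same determinant and $c_2(E'')\leq c_2(E')$. By elliptic estimates we may assume that $p_j\to p$ and $\phi_j\to\phi$ away from this set. The limits are bounded, so they satisfy their equations weakly on $M$, and they are smooth. By bounded convergence $\|\phi\|_{L^2}=1$. Since $\phi=p\phi(1-p)$, the metric $g$ is not good.
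\qed

\begin{re}
{\rm For $N=2$ and $\nu(E)>0$, Proposition \ref{levi} and Lemmas \ref{open}, \ref{sard} show that $\Met_{\rm good}(E)$ is open, dense and $(2\nu(E)+b_1-2)$-connected. For non-flat twisted reductions, Corollary \ref{codim} with $H=O(2)$ and $V=\R^2$ gives the codimension $2(4c_2(E)-c_1(E)^2)+b_1$. These are the estimates of \cite[section 3.3]{Te}, where they are formulated for ${\mathcal C}^r$-metrics. In these cases Theorem \ref{main} adds the smoothness, and the dimensions, of all the jumping loci in generic families.}
\end{re}

The following result applies, for instance, to the manifolds $(S^1\times S^3)\#k\overline{\mathbb{CP}}{}^2$, which provide the main example in \cite{Te}.

\begin{thry}\label{rank3}
Suppose that $b_+(M)=0$ and that $\pi_1(M)$ is trivial or infinite cyclic. Let $E$ be a Hermitian bundle of rank 3 with $\nu(E)>0$. If $3k(E)\leq\nu(E)$, then $\Met_{\rm good}(E)$ is open and dense. If $3k(E)<\nu(E)$, it is also connected.
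\end{thry}
\pf By Lemmas \ref{open} and \ref{sard}, it suffices to show that the complement has codimension at least 1 in the first case, and at least 2 in the second. A parallel splitting $E'=E_1\oplus E_2$ with ranks 2 and 1 gives an ASD connection on the rank 2 bundle ${\mathcal V}=\Hom(E_2,E_1)$. We have $c_1({\mathcal V})=c_1(E)-3c_1(E_2)$, which is not torsion, and
\begin{equation}\label{c2}
3c_2({\mathcal V})=3k(E')+c_1({\mathcal V})^2\leq3k(E)-\nu(E)\ .
\end{equation}

Suppose first that ${\mathcal V}$ is a sum of parallel line bundles. For a non-flat summand $S$, Corollary \ref{codim} shows that $\H^2(S)\ne0$ occurs in codimension at least $b_1-2c_1(S)^2\geq2$. For a flat summand $\H^2(S)$ always vanishes. If the holonomy is trivial, this is the hypothesis $b_+=0$. Otherwise $\pi_1(M)=\Z$, both $\H^0(S)$ and $\H^1(S)=H^1(\Z,S)$ vanish, and the index is zero because $\chi=0$.

Suppose now that ${\mathcal V}$ does not split, and let $\kk\subset u(2)$ be its holonomy algebra. It is not contained in $su(2)$, because $c_1({\mathcal V})$ is not torsion. It is not central, because $\pi_1(M)$ is cyclic and the holonomy group is not abelian. There are two possibilities.

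If $\kk=u(2)$, Proposition \ref{levi} gives the codimension $1-4c_2({\mathcal V})$. By (\ref{c2}) this is at least 1 in the first case and at least 5 in the second.

Otherwise $\kk$ is abelian and lies in a unique Cartan subalgebra. The holonomy group normalizes this subalgebra and contains an element which acts as the Weyl reflection. So $\kk$ is the whole Cartan subalgebra, and the holonomy group is the normalizer of a maximal torus. This forces $\pi_1(M)=\Z$, so $\chi=0$, $d(Q)=1$, $e=2$ and $n=-p_1({\mathcal V})\geq1$. By Corollary \ref{codim} the codimension is at least 3.
\qed

\section{Appendix}

\subsection{Generic families of smooth metrics}

The following form of the Sard--Smale theorem \cite{S} is standard. We include the proof because we work with smooth metrics.

\begin{lm}\label{sard}
Let $\pi:{\mathcal Z}\to\Met^r$ be a smooth Fredholm map from a second countable Banach manifold, and let $T$ be a compact manifold, possibly with boundary. The smooth families $T\to\Met$ which are transversal to $\pi$ form a residual set.

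In particular, a set ${\mathcal B}\subset\Met$ of codimension at least $q\geq1$ is avoided by generic families of dimension less than $q$. If ${\mathcal B}$ is closed, its complement is dense and $(q-2)$-connected.
\end{lm}
\pf Fredholm maps are locally proper, and smooth tensors are dense in the tensors of class ${\mathcal C}^r$. So ${\mathcal Z}$ is a countable union of closed sets ${\mathcal Z}_i$ with two properties: $\pi$ is proper on ${\mathcal Z}_i$, and near ${\mathcal Z}_i$ the range of $D\pi$ is transversal to a fixed finite dimensional space $Y_i$ of smooth symmetric tensors. Transversality of a family $(g_t)$ to $\pi$ along ${\mathcal Z}_i$ is an open condition, by properness. It is satisfied by $(g_t+y)$ for almost all small $y\in Y_i$, by Sard's theorem applied to the finite dimensional manifold of triples $(t,y,z)$ with $z$ near ${\mathcal Z}_i$ and $g_t+y=\pi(z)$. This proves the first assertion.

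If $\dim T+{\rm index}(\pi)<0$, transversality means that the images are disjoint. Finally let ${\mathcal B}$ be closed. A sphere of dimension at most $q-2$ in the complement can be smoothed, and then filled by a ball in the convex set $\Met$. A small generic perturbation moves the ball off ${\mathcal B}$ without changing the homotopy class of its boundary.
\qed

\subsection{Zero sets of analytic maps}

\begin{lm}\label{zeros}
Let ${\mathcal O}$ be an open subset of a separable Banach space $X$, let $\kappa:{\mathcal O}\to\R^d$ be analytic, and let $q\geq1$. There are countably many submanifolds of ${\mathcal O}$ of codimension $q$ such that every zero of $\kappa$ outside their union lies on a submanifold of codimension less than $q$ which is contained in $\kappa^{-1}(0)$.
\end{lm}
\pf Choose a sequence of vectors with dense span in $X$, and let $\partial_i$ be the corresponding derivations. Let ${\mathcal R}$ be the smallest ring of functions on ${\mathcal O}$ which contains 1 and the components of $\kappa$ and is stable under the $\partial_i$. It is countable and consists of analytic functions. Each $q$-tuple in ${\mathcal R}$ defines a submanifold of codimension $q$, namely the set of common zeros at which the differentials are independent.

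Let $z$ be a zero of $\kappa$ outside all these submanifolds, and put ${\mathcal I}:=\{f\in{\mathcal R}\,|\ f(z)=0\}$. The differentials at $z$ of the elements of ${\mathcal I}$ span a space of dimension $p<q$. Choose $f_1,\dots,f_p\in{\mathcal I}$ whose differentials form a basis of this space. Near $z$ their common zero set is an analytic submanifold ${\mathcal S}$. After renumbering, the matrix $J=(\partial_af_b)_{a,b\leq p}$ is invertible at $z$. The vector fields
$$v_i:=\det(J)\,\partial_i-\sum_{a,b\leq p}(\partial_if_b)\,{\rm adj}(J)_{ba}\,\partial_a$$
have coefficients in ${\mathcal R}$ and annihilate $f_1,\dots,f_p$. (For $p=0$ take $v_i=\partial_i$.) So they are tangent to ${\mathcal S}$. Up to the factor $\det J(z)$, the vectors $v_i(z)$ are the images of the chosen sequence under a continuous projection onto $T_z{\mathcal S}$. Hence their span is dense in $T_z{\mathcal S}$.

If $f\in{\mathcal I}$, then $Df(z)$ vanishes on $T_z{\mathcal S}$, so $v_if\in{\mathcal I}$. Thus all iterated derivatives $v_{i_1}\cdots v_{i_k}f$ vanish at $z$. By induction on $k$, all derivatives of $f|_{\mathcal S}$ vanish at $z$, and by analyticity $f$ vanishes on ${\mathcal S}$ near $z$. We apply this to the components of $\kappa$.
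\qed

\subsection{Unique continuation for the holonomy algebra}

For analytic connections the next lemma is classical \cite[Chapter II]{KN}. For smooth metrics we use a radial gauge, as in the unique continuation argument for reducible $SU(2)$-instantons in \cite[section 4.3]{DK}.

We need the standard Carleman estimate \cite[Chapter VIII]{H}. Let $\Delta_0=\sum g^{ij}\partial_i\partial_j$ be elliptic with smooth real coefficients near the annulus $\{\varepsilon/2\leq|y|\leq1\}$, and let $\varphi=e^{-\lambda|y|}$ with $\lambda$ sufficiently large. Then there is a constant $C$ such that
\begin{equation}\label{carleman}
t\,\big\|e^{t\varphi}(|u|+|\partial u|)\big\|^2_{L^2}\leq C\,\big\|e^{t\varphi}\Delta_0u\big\|^2_{L^2}
\end{equation}
for all large $t$ and all smooth $u$ with compact support in the open annulus.

\begin{lm}\label{ucp}
Let $(g,A)$ be a smooth solution, with arbitrary structure group. For $x$ in a dense open subset of $M$, the fibre $(\hol_A)_x$ is spanned by the values at $x$ of $F_A$ and of its iterated covariant derivatives.
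\end{lm}
\pf Let $\kk_x\subset(\hol_A)_x$ be this span. It is a subalgebra by (\ref{filt}). Its dimension is lower semicontinuous and bounded, so it is locally constant on a dense open set. On this set the $\kk_x$ form a parallel subbundle. Fix a point $x$ in this set.

Let $y$ be any system of coordinates centered at $x$ and defined near the closed unit ball. Trivialize $P$ by parallel transport along the rays, so that
\begin{equation}\label{radial}
A_j(y)=\int_0^1\sum_is\,y^iF_{ij}(sy)\,ds\ .
\end{equation}
Let $\kk\subset\g$ correspond to $\kk_x$, and let $u$ and $v$ be the images of $F$ and $A$ in $\g/\kk$. Then $u=0$ on a ball $B_\varepsilon$. We claim that $u=0$ on $B_1$.

We have $dF=-[A\wedge F]$ and $d*F=[A\wedge F]$. So the Hodge Laplacian of $F$ is obtained by applying to $[A\wedge F]$ a first order operator which acts only on the form indices. Since $\kk$ is a subalgebra, the image of a bracket in $\g/\kk$ is bounded by the images of its two arguments, as long as these arguments stay bounded. With $U:=|u|+|\partial u|$ we get
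$$|\Delta_0u|\leq C\,(U+|v|+|\partial v|)\ ,\qquad(|v|+|\partial v|)(y)\leq C\int_\varepsilon^1U(sy)\,ds\ ,$$
where the second inequality comes from (\ref{radial}). Fix $\rho\in(\varepsilon,1)$. Since $\varphi(y)\leq\varphi(sy)$ for $s\leq1$, Minkowski's inequality gives
$$\|e^{t\varphi}\Delta_0u\|_{L^2(B_\rho)}\leq C\,\|e^{t\varphi}U\|_{L^2(B_\rho)}\ ,$$
with $C$ independent of $t$. Apply (\ref{carleman}) to the product of $u$ with a cut-off function equal to 1 on $B_\rho$. If $\varphi_\rho$ is the value of $\varphi$ on $\partial B_\rho$, we obtain
$$(t-C')\,\|e^{t\varphi}U\|^2_{L^2(B_\rho)}\leq C''e^{2t\varphi_\rho}\ .$$
Since $\varphi\geq\varphi_\rho$ on $B_\rho$, letting $t\to\infty$ shows that $U=0$ on $B_\rho$. This proves the claim.

Every smooth embedded arc starting at $x$ is a radial segment in some coordinate ball of this kind. So the values of $F_A$, transported to $x$ along embedded arcs, lie in $\kk_x$. Every smooth path starting at $x$ is a ${\mathcal C}^1$-limit of such arcs, so the same holds for all paths. By the Ambrose--Singer theorem, $(\hol_A)_x=\kk_x$.
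\qed

\end{document}
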